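\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}

\title{A short computer-free proof of the\\ Boots-Royle/Cao-Vince conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Boots-Royle/Cao-Vince conjecture states that, for $n\geq 9$, the graph
$K_2\vee P_{n-2}$ has larger spectral radius than every other planar graph of
order $n$. Liu, Ning and Wang (2026) proved it and found the extremal graph of
every order, using a computer enumeration for $n\leq 14$. We give a short proof
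of their whole theorem, including the exceptional orders $7$ and $8$, with no
enumeration. It rests on summing the eigenvalue equation over the separating
triangles of a stacked triangulation.
\end{abstract}

\section{Introduction}

Write $\lambda(G)$ for the largest adjacency eigenvalue of a simple graph $G$.
Schwenk and Wilson~\cite{SW} asked about the eigenvalues of planar graphs, and
much work has since gone into maximizing $\lambda(G)$ over planar graphs of order
$n$. Successive upper bounds include $\sqrt{5n-11}$ by Hong~\cite{Hong},
$4+\sqrt{3n-9}$ by Cao and Vince~\cite{CV}, and $2+\sqrt{2n-6}$ by Ellingham and
Zha~\cite{EZ}. Boots and Royle~\cite{BR} and Cao and Vince~\cite{CV} independently
predicted that the maximizer is the join $H_n:=K_2\vee P_{n-2}$.

\begin{conjecture}[Boots-Royle/Cao-Vince]
If $n\geq 9$, then $\lambda(G)<\lambda(H_n)$ for every planar graph
$G\not\cong H_n$ of order $n$.
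\end{conjecture}

Tait and Tobin~\cite{TT} established the conjecture for large $n$, and they report
an earlier unpublished proof of that case by Guiduli and Hayes. In 2026, Liu, Ning
and Wang~\cite{LNW} settled every order. To state their result, for $4\leq n\leq 8$
let $E_n$ be obtained from a plane $K_4$ by inserting a vertex of degree three into
each of $n-4$ of its faces. Note that $E_n\cong H_n$ for $n\leq 6$.

\begin{theorem}[Liu--Ning--Wang \cite{LNW}]\label{thm:main}
For each $n\geq 3$ there is, up to isomorphism, exactly one planar graph of order
$n$ with maximum spectral radius. It is $E_n$ if $n\in\{7,8\}$, and
$K_2\vee P_{n-2}$ otherwise.
\end{theorem}

The proof in \cite{LNW} treats $n\leq 14$ by computer. For $n\geq 15$ it produces
two vertices of degree $n-1$ one after the other. Each requires an optimization
over the three largest Perron entries, with the number of vertices of degree three
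as a parameter, and these lead to sign conditions on polynomials of degree up to six.

Our aim is a proof that needs neither the enumeration nor the optimizations. A
single edge flip shows that an extremal graph is a stacked triangulation. For such
a graph, $\lambda^2-3\lambda-(2n-7)$ is exactly a sum of terms indexed by the
vertices, and these terms can be bounded one at a time. Their coefficients add up
to $n-8$, which accounts for the change of behavior after $n=8$.

Several ingredients come from earlier work. We take from \cite{LNW} the comparison
of $\lambda^2-3\lambda$ with $2n-7$ and the use of a Perron vector with sum one.
Lemma~\ref{lem:edge} adapts the relocation of a vertex in \cite[Lemma 3.4]{LNW},
and \eqref{eq:one-triangle} is an exact form, for triangles, of the count in
\cite[Lemma 3.8]{LNW}. Moving edges toward larger Perron entries is a standard
device, used in \cite{TT} and related to the Kelmans transformation, which
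Gubarev~\cite{Gubarev} suggested for this problem. The new steps are the reduction
to stacked triangulations, the summation over separating triangles, and the bound
on each vertex term. No result of \cite{LNW} is assumed. For the analogous problems
on outerplanar graphs, other surfaces and hypergraphs, see \cite{LN}, \cite{ZFL}
and \cite{LO}, respectively.

The paper is organized as follows. Section~\ref{sec:notation} collects standard
facts and estimates $\lambda(H_n)$. Section~\ref{sec:identity} derives the identity.
Section~\ref{sec:universal} uses it to find two vertices of degree $n-1$ when
$n\geq 9$, and Section~\ref{sec:finish} deduces the theorem for all $n$.

\section{Notation and preliminary results}\label{sec:notation}

Let $G$ be a connected graph of order $n$. The neighborhood and degree of a vertex
$v$ are $N(v)$ and $d(v)$, and $v$ is \emph{universal} if $d(v)=n-1$. Put
$\lambda:=\lambda(G)$, let $\bm{x}$ be the positive Perron vector with
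$\sum_v x_v=1$, and write
\[
 x(S):=\sum_{v\in S}x_v,\qquad \mu:=\min_v x_v,\qquad
 \varphi(z):=z^2-3z-(2n-7).
\]
Summing the equations $\lambda x_v=x(N(v))$ gives $\lambda=\sum_v d(v)x_v$. They
also give $x_v\leq 1/(\lambda+1)$, with equality if and only if $v$ is universal.

Triangulations are simple, drawn on the sphere, and have at least four vertices.
A triangulation with two universal vertices $a,b$ is $H_n$. Indeed, the neighbors
of $a$ form a cycle, so $G-a-b$ has a spanning path; thus $G$ contains $H_n$, and
both graphs have $3n-6$ edges.

We identify a triangle with its vertex set. A triangle of a triangulation is
\emph{separating} if it does not bound a face. It then divides the other vertices
into two nonempty \emph{sides}, each inducing a connected subgraph. Cutting along
all separating triangles, and keeping each triangle in both parts, decomposes the
graph into \emph{pieces}. These are induced subgraphs, and each is a triangulation
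without separating triangles. As is well known (see, e.g., \cite{JY}), the pieces
are the nodes of a tree whose edges are the separating triangles, each joining the
two pieces that contain it. The pieces containing a given vertex form a subtree.

A triangulation is \emph{stacked} if all its pieces are $K_4$. In that case each
side of a separating triangle $T$ contains a vertex adjacent to all of $T$. We call
these two vertices the \emph{apexes} of $T$. Since $K_{3,3}$ is not planar, no
other vertex is adjacent to all of $T$. Let $\T_v$ be the set of separating
triangles having $v$ as an apex, and put $t_v:=|\T_v|$.

\begin{lemma}\label{lem:basic}
Let $G$ be a stacked triangulation of order $n$.
\begin{enumerate}
\item[$(1)$] There are $n-4$ separating triangles, and each vertex $v$ lies in
$d(v)-3$ of them.
\item[$(2)$] $\sum_v (t_v-1)=n-8$.
\item[$(3)$] If $v$ and $y$ are distinct and nonadjacent, then they lie on opposite
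sides of some $T\in\T_v$. Moreover, $t_v=0$ if and only if $v$ is universal.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $G$ from one piece by adding the others along the tree. Each step inserts a
vertex of degree three into a face. That face becomes the only new separating
triangle, and the degrees of its vertices rise by one. This proves (1), and (2)
follows because each separating triangle has two apexes.

In (3), the pieces containing $v$ and those containing $y$ form disjoint subtrees.
Take for $T$ the first edge of the path from the former to the latter. Finally, a
universal vertex is not an apex, as the two apexes of a triangle are nonadjacent.
\end{proof}

We next estimate the spectral radius of the candidate graph.

\begin{lemma}\label{lem:benchmark}
Let $h=\lambda(H_n)$. If $n=9$, then $h>5$ and $\varphi(h)>-1/15$. If $n\geq 10$,
then $\varphi(h)>0$.
\end{lemma}

\begin{proof}
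The average degree gives $h\geq 6-12/n>4$. Scale the Perron vector of $H_n$ so
that the two universal vertices have entry $1$. The entries on the path then sum to
$h-1$. Let $M$ be the largest of them and $e$ the common entry of the two ends.
From $hM\leq 2+2M$ and $he\leq 2+M$ we get $e\leq 1/h+1/(h-2)$. Summing the
eigenvalue equations along the path gives $h(h-1)=2(n-2)+2(h-1)-2e$, so
\[
 \varphi(h)=1-2e\geq 1-\frac2h-\frac{2}{h-2}>-\frac12 .
\]
For $n=9$ this yields $h^2-3h>21/2$, whence $h>5$ and
$\varphi(h)>1-\frac25-\frac23=-\frac1{15}$. For $n\geq 10$ it yields
$h^2-3h>25/2$, whence $h>16/3$ and $\varphi(h)>1-\frac38-\frac35>0$.
\end{proof}

\section{Separating triangles in a stacked triangulation}\label{sec:identity}

In this section $G$ is any stacked triangulation. For $T\in\T_v$, let $S(v,T)$ be
the side of $T$ containing $v$, and define
\[
 D(v,T):=\sum_{y\in S(v,T)\setminus\{v\}}\bigl(2-|N(y)\cap T|\bigr)x_y,
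 \qquad
 s_v:=(t_v-1)x_v-\sum_{T\in\T_v}D(v,T).
\]
All terms of $D(v,T)$ are nonnegative, and a vertex $y\in S(v,T)$ with at most one
neighbor in $T$ contributes at least $x_y$. In particular, $s_v\leq 0$ whenever
$t_v\leq 1$.

\begin{lemma}\label{lem:identity}
$\varphi(\lambda)=\sum_v s_v$.
\end{lemma}

\begin{proof}
Let $T$ be a separating triangle with apexes $p,q$. Each vertex of $T$ has two
neighbors in $T$, and each apex has three. Hence
\begin{equation}\label{eq:one-triangle}
 \lambda\,x(T)=\sum_y |N(y)\cap T|\,x_y
 =2+\bigl(x_p-D(p,T)\bigr)+\bigl(x_q-D(q,T)\bigr).
\end{equation}
By Lemma~\ref{lem:basic}(1), the $n-4$ separating triangles satisfy
\begin{equation}\label{eq:all-triangles}
 \sum_T x(T)=\sum_v\bigl(d(v)-3\bigr)x_v=\lambda-3 .
\end{equation}
Summing \eqref{eq:one-triangle} over $T$ and grouping the terms by apex, we obtain
\[
 \lambda(\lambda-3)=2(n-4)+\sum_v(s_v+x_v)=2n-7+\sum_v s_v. \qedhere
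\]
\end{proof}

The next lemma is needed only for $n\leq 9$.

\begin{lemma}\label{lem:slack}
If $G$ is none of $E_4,\ldots,E_8$, then it has a triangle $T$, not consisting
entirely of universal vertices, such that $s_a\leq-\mu$ for every $a\in T$ with
$t_a=1$.
\end{lemma}

\begin{proof}
The tree of pieces is not a star, so it has an edge $T=abc$ neither end of which is
a leaf. Each side of $T$ then contains a vertex other than its apex. In particular,
$a,b,c$ are not all universal.

Suppose that $\T_a=\{T'\}$. The clique $T'\setminus T$ lies on one side of $T$. Let
$S$ be the other side, and choose $y\in S$ that is not an apex of $T$. The set
$S\cup\{a\}$ is connected and avoids $T'$, so $y\in S(a,T')$. By
Lemma~\ref{lem:basic}(3), $y$ is adjacent to $a$, and therefore not to both $b$ and
$c$. Since $N(y)\cap T'\subseteq\{b,c\}$, we get $s_a=-D(a,T')\leq-x_y\leq-\mu$.
\end{proof}

\section{Forcing two universal vertices}\label{sec:universal}

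From now on, $G$ has maximum spectral radius among planar graphs of order
$n\geq 4$. A proper subgraph of a connected graph has smaller spectral radius, so
$G$ is a triangulation. By the Rayleigh principle, every planar graph $G'$ on
$V(G)$ satisfies
\begin{equation}\label{eq:rayleigh}
 \sum_{uv\in E(G')}x_ux_v\leq\sum_{uv\in E(G)}x_ux_v,
\end{equation}
and equality forces $A(G')\bm{x}=\lambda\bm{x}$, where $A(G')$ is the adjacency
matrix. We use this twice.

\begin{lemma}\label{lem:stacked}
The triangulation $G$ is stacked.
\end{lemma}

\begin{proof}
Suppose that a piece $K$ is not $K_4$. Choose a vertex $a$ of $K$ with $x_a$
smallest, and then a neighbor $b$ of $a$ in $K$ with $x_b$ smallest. Let $abc$ and
$abd$ be the faces of $K$ at $ab$, so that $x_c\geq x_a$ and $x_d\geq x_b$. The
vertices $c,d$ are nonadjacent, since otherwise all four triangles on
$\{a,b,c,d\}$ would be faces of $K$, giving $K=K_4$.

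Flip the edge $ab$ of $K$ to $cd$. Redraw the part of $G$ that was inside $abc$ in
the new face $adc$, with $d$ taking the role of $b$. Redraw the part that was
inside $abd$ in the new face $cbd$, with $c$ taking the role of $a$. The result is a
planar graph $G'$. Each changed edge is replaced according to $ab\mapsto cd$,
$yb\mapsto yd$ or $ya\mapsto yc$, and no replacement lowers the product of the
Perron entries. So equality holds in \eqref{eq:rayleigh}, and
$A(G')\bm{x}=\lambda\bm{x}$. This fails at $c$, which has kept all its neighbors
and gained $d$.
\end{proof}

\begin{lemma}\label{lem:edge}
Every edge $ab$ satisfies $x_a+x_b\leq(\lambda-1)\mu$. Consequently, if
$Z\subseteq N(v)$ is the vertex set of a cycle, then
\begin{equation}\label{eq:cycle}
 x_v\leq\max\Bigl\{\tfrac12|Z|\,\mu,\ x\bigl(N(v)\setminus Z\bigr)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $w$ with $x_w=\mu$. We may assume $w\notin\{a,b\}$: if, say, $b=w$, then
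replacing $b$ by another neighbor of $a$ does not lower $x_a+x_b$. One of the two
faces at $ab$, say $abc$, avoids $w$. Delete $w$ and reinsert it in this face,
joined to $a,b,c$. By \eqref{eq:rayleigh}, $x_a+x_b+x_c\leq x(N(w))=\lambda\mu$,
and the first assertion follows from $x_c\geq\mu$.

Summing over the edges of the cycle gives $x(Z)\leq(\lambda-1)|Z|\mu/2$. Thus
$\lambda x_v\leq(\lambda-1)|Z|\mu/2+x(N(v)\setminus Z)$, which implies
\eqref{eq:cycle}.
\end{proof}

We now fix a vertex $v$ and bound $s_v$. Call $T\in\T_v$ \emph{bad} if
$D(v,T)<x_v$, so that
\begin{equation}\label{eq:bad}
 s_v\leq -x_v+\sum_{T\in\T_v\text{ bad}}\bigl(x_v-D(v,T)\bigr).
\end{equation}

\begin{lemma}\label{lem:bad}
Any two bad triangles in $\T_v$ share an edge, and there are at most two of them.
\end{lemma}

\begin{proof}
For $T\in\T_v$, let $Y(T)$ be the set of vertices in $N(v)\setminus T$ with exactly
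two neighbors in $T$. For each edge $ab$ of $T$, at most one vertex of $Y(T)$ is
adjacent to $a$ and $b$, because $v,a,b$ have at most two common neighbors and one
of them lies in $T$. Hence $T\cup Y(T)$ is the vertex set of a cycle. The remaining
neighbors of $v$ lie in $S(v,T)$ and have at most one neighbor in $T$. So
\eqref{eq:cycle} gives
\begin{equation}\label{eq:Y}
 x_v\leq\max\Bigl\{\tfrac12\bigl(3+|Y(T)|\bigr)\mu,\ D(v,T)\Bigr\}.
\end{equation}

Let $T,T'\in\T_v$ share at most one vertex, with $|Y(T)|\leq|Y(T')|$. We show that
$T$ is not bad. The clique $T\setminus T'$ lies inside one face of the plane $K_4$
on $T'\cup\{v\}$, and this face is incident with $v$. Write $T'=abc$ so that the
face is $vab$. Let $W$ consist of $c$, the apex of $T'$ other than $v$, and the
vertices of $Y(T')$ adjacent to $c$. All but at most one vertex of $Y(T')$ is
adjacent to $c$, so
\[
 |W|\geq\max\{2,\ |Y(T')|+1\}\geq\tfrac12\bigl(3+|Y(T)|\bigr).
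\]
Each vertex of $W$ is equal or adjacent to $c$ and differs from $v,a,b$. Thus the
triangle $vab$ separates $W$ from $T\setminus T'$, and each vertex of $W$ has at
most $|T\cap T'|\leq 1$ neighbors in $T$. In particular $W$ avoids $T$, and since
$W\cup\{v\}$ is connected, $W\subseteq S(v,T)$. Therefore $D(v,T)\geq|W|\mu$, and
\eqref{eq:Y} gives $x_v\leq D(v,T)$.

Finally, three triangles that pairwise share an edge either have a common edge or
span a $K_4$. If they all lay in $N(v)$, then together with $v$ they would give a
$K_{3,3}$ or a $K_5$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $G$ has at most one universal vertex. Then $s_v\leq\mu$. Moreover,
$s_v\leq 0$ unless $G$ has both a vertex of degree $n-1$ and a vertex of degree $n-2$.
\end{lemma}

\begin{proof}
If at most one triangle in $\T_v$ is bad, then $s_v\leq 0$ by \eqref{eq:bad}.
Otherwise, by Lemma~\ref{lem:bad}, the bad triangles are $T=abp$ and $T'=abq$ for
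some $a,b,p,q$, and
\[
 s_v\leq x_v-D(v,T)-D(v,T').
\]
Put
\[
 r:=\sum_{y\notin\{a,b\}}\bigl(2-|N(y)\cap\{a,b\}|\bigr)x_y
 \geq\bigl(2n-2-d(a)-d(b)\bigr)\mu .
\]
The triangle $vab$ lies in the two pieces $vabp$ and $vabq$, so it is separating,
with apexes $p$ and $q$. A vertex on the side of $q$ belongs to $S(v,T)$ and is not
adjacent to $p$. It therefore contributes the same amount to $D(v,T)$ as to $r$.
The same holds for the side of $p$ and $D(v,T')$, while $v$ contributes nothing to
$r$. Hence $D(v,T)+D(v,T')\geq r$.

Every neighbor of $v$ outside the cycle $apbq$ is nonadjacent to $a$ or to $b$, so
\eqref{eq:cycle} gives $x_v\leq\max\{2\mu,r\}$. Thus $s_v\leq\max\{2\mu-r,\,0\}$.
Here $r\geq\mu$, because $a$ and $b$ are not both universal, and $r\geq2\mu$ unless
$\{d(a),d(b)\}=\{n-1,n-2\}$.
\end{proof}

\begin{proposition}\label{prop:two}
If $n\geq 9$, then $G$ has two universal vertices.
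\end{proposition}

\begin{proof}
Suppose that $G$ has at most one. We first show that
\begin{equation}\label{eq:goal}
 \sum_v s_v\leq 0,\qquad\text{and}\qquad \sum_v s_v\leq-\mu\quad\text{if } n=9 .
\end{equation}

\noindent\emph{Case 1: there are vertices $a,b$ with $d(a)=n-1$ and $d(b)=n-2$.}
Let $w\neq b$ be the vertex not adjacent to $b$. The set $\T_b$ is nonempty, and for
each of its triangles the side not containing $b$ must be $\{w\}$. So $d(w)=3$ and
$\T_b=\{N(w)\}$. Now $G-w$ is a triangulation in which $a,b$ are universal. Hence
$G-\{a,b,w\}$ is a path on $n-3$ vertices, and $N(w)=\{a,p,q\}$ for an edge $pq$ of
this path. At least $n-7$ vertices of the path are adjacent to neither $p$ nor $q$,
which gives $s_b\leq-(n-7)\mu$.

As $a$ is the only universal vertex, Lemma~\ref{lem:basic} gives
$\sum_{v\neq a}(t_v-1)=n-7$ with all terms nonnegative. So at most $n-7$ vertices
have $t_v\geq2$. Each of them has $s_v\leq\mu$ by Lemma~\ref{lem:local}, and all
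other vertices have $s_v\leq0$. Since $s_a=-x_a$,
\[
 \sum_v s_v\leq-x_a-(n-7)\mu+(n-7)\mu\leq-\mu .
\]

\noindent\emph{Case 2: there are no such vertices.}
Then $s_v\leq0$ for all $v$ by Lemma~\ref{lem:local}. For $n=9$ we also need one
vertex with $s_v\leq-\mu$. A universal vertex has this property. If there is none,
then by Lemma~\ref{lem:basic} all vertices but one have $t_v=1$, and
Lemma~\ref{lem:slack} provides such a vertex.
\smallskip

This proves \eqref{eq:goal}. On the other hand, $\lambda\geq\lambda(H_n)$ and
$\varphi$ is increasing on $[3/2,\infty)$, so Lemma~\ref{lem:identity} gives
$\sum_v s_v\geq\varphi(\lambda(H_n))$. For $n\geq10$ this contradicts
Lemma~\ref{lem:benchmark}. For $n=9$ that lemma yields $\mu<1/15$ and $\lambda>5$.
Applying Lemma~\ref{lem:edge} to the edges of the five separating triangles in
\eqref{eq:all-triangles}, we get
\[
 \lambda-3\leq5\cdot\frac32(\lambda-1)\mu<\frac{\lambda-1}{2}.
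\]
Hence $\lambda<5$, again a contradiction.
\end{proof}

\section{Completion of the proof}\label{sec:finish}

It remains to treat $n\leq 8$, where Lemma~\ref{lem:identity} identifies the
extremal graph directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=3$ is trivial. For $n\geq9$, an extremal graph is a triangulation with
two universal vertices by Proposition~\ref{prop:two}, and so it is $H_n$.

Let $4\leq n\leq8$. Every vertex $v$ of a stacked triangulation satisfies
\begin{equation}\label{eq:small}
 s_v\leq\frac{t_v-1}{\lambda+1}.
\end{equation}
Indeed, if $t_v=0$, then $v$ is universal and equality holds. If $t_v=1$, then
\eqref{eq:small} says that $s_v\leq0$. If $t_v\geq2$, then $x_v<1/(\lambda+1)$ and
the inequality is strict. Summing \eqref{eq:small} and using
Lemmas~\ref{lem:basic}(2) and~\ref{lem:identity}, we obtain
\[
 \psi(\lambda)\leq0,\qquad\text{where}\quad
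 \psi(z):=\varphi(z)+\frac{8-n}{z+1},
\]
with equality if and only if \eqref{eq:small} is an equality at every vertex.

The separating triangles of $E_n$ are the filled faces of the initial $K_4$. The
apexes of such a face are the vertex inserted in it and the opposite vertex of the
$K_4$, so $t_v\leq1$ for all $v$. Every vertex of $E_n$ has at least two neighbors
in each of these triangles, so all $D(v,T)$ vanish. Hence $\psi(\lambda(E_n))=0$.

Now suppose that an extremal graph $G$ is not $E_n$. It is stacked by
Lemma~\ref{lem:stacked}, and \eqref{eq:small} is strict at a nonuniversal vertex of
the triangle given by Lemma~\ref{lem:slack}. Thus
$\psi(\lambda(G))<0=\psi(\lambda(E_n))$. Both spectral radii are at least $3$, and
$\psi$ is increasing on $[3,\infty)$, so $\lambda(G)<\lambda(E_n)$, a contradiction.
Therefore $G\cong E_n$, which is $H_n$ when $n\leq6$.
\end{proof}

\section*{Declaration on the use of AI}

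The proof and the text of this paper were produced by a language model. No step of
the proof relies on a machine computation.

\end{document}
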